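# The polynomials that preserve Lascoux positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Setiabrata and St. Dizier proved a Lascoux positivity theorem for reversed vexillary double Schubert polynomials. They reduced the general case to showing that certain polynomials $\varphi_k$ preserve Lascoux positivity under multiplication. We determine all polynomials with this property, up to a factor $\prod_i(1+x_i)^{n-1}$ whose exponent is optimal: they are the nonnegative combinations of reversed Grothendieck polynomials. It follows that every product of Lascoux polynomials becomes positive after multiplication by an explicit factor. For key polynomials we obtain an exact classification. We also give a Pieri rule showing that the orthodontia Grothendieck polynomial of every %-avoiding diagram is Lascoux positive.

## 1. Introduction

### Notation

Fix $n\ge2$. Let $R=\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $\rho=(n-1,\dots,1,0)$, and put

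$$q_i=1+x_i,\quad Q=q_1\cdots q_n,\quad X=x_1\cdots x_n,\quad \omega_k=x_1\cdots x_k,\quad \varphi_k=\omega_k\,q_{k+1}\cdots q_n .$$

Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$ and $\pi_if=\partial_i(x_iq_{i+1}f)$. The $\pi_i$ are idempotent and satisfy the braid relations. For operators satisfying the braid relations, a subscript $\sigma\in S_n$ denotes the product along a reduced word of $\sigma$.

Call $\lambda\in\mathbb Z^n$ *dominant* if it is weakly decreasing, and *strict* if it is strictly decreasing. The Lascoux polynomials are defined by $L_\lambda=x^\lambda$ for dominant $\lambda$, and $L_\alpha=\pi_iL_{s_i\alpha}$ if $\alpha_i<\alpha_{i+1}$. Those with $\alpha\in\mathbb N^n$ form a basis of $\mathbb Z[x_1,\dots,x_n]$. Since $XL_\alpha=L_{\alpha+(1,\dots,1)}$, those with $\alpha\in\mathbb Z^n$ form a basis of $R$.

Let $\mathcal L$ be the $\mathbb N$-span of the $L_\alpha$, and call its elements *positive*. Each $\pi_iL_\alpha$ is a Lascoux polynomial, so $\pi_i\mathcal L\subseteq\mathcal L$. We study the semiring of *multipliers*

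$$\mathcal M=\{f\in R: f\mathcal L\subseteq \mathcal L\}.$$

The paper [SS] uses $1-x_i$ where we use $1+x_i$. Negating the variables translates between the two conventions, and turns their "graded nonnegative" into our "positive". We use the plus convention for Grothendieck polynomials as well.

### Previous results

To a %-avoiding diagram $D\subseteq[n]\times[m]$, Setiabrata and St. Dizier [SS] attach polynomials $\mathscr G_D(x;y)$ and $\mathscr S_D(x;y)$. These generalize double Grothendieck and double Schubert polynomials. They prove that

$$R_D=X^m\mathscr S_D(x_n^{-1},\dots,x_1^{-1};1,\dots,1)$$

is positive when the columns of $D$ are ordered by inclusion. They conjecture that $R_D$ is always positive and, more strongly, that $\varphi_k\in\mathcal M$.

St. Dizier, Setiabrata and Yu [SSY] have since proved the positivity of these reverse complements. Their proof uses Lascoux's punched tableaux to obtain an inhomogeneous multiplication theorem. We treat both conjectures of [SS] as known and claim neither. Orelowitz and Yu [OY] proved that stable Grothendieck polynomials lie in $\mathcal M$.

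For key polynomials $\kappa_\alpha$, positivity is preserved by the $\omega_k$ (Reiner–Shimozono [RS]) and by Schur polynomials [HLMW]. Kouno [K] gave a sufficient condition for a product of two keys to be key positive. General products are not key positive. Hodges [H] showed that they need not even be positive in Demazure atoms. This disproved a conjecture of Reiner and Shimozono and its Lascoux analogue in [MPS].

### New results

Put $v_i=x_{n+1-i}^{-1}$. Let $S^{(n)}$ be the set of $w\in S_\infty$ with $w(n+1)<w(n+2)<\cdots$. Let $\mathcal G$ be the $\mathbb N$-span of the *reversed Grothendieck polynomials*

$$X^m\,\mathfrak G_w(v_1,\dots,v_n),\qquad m\in\mathbb Z,\ w\in S^{(n)}.$$

For $k<n$ we have $\varphi_k=X(1+\mathfrak G_{s_{n-k}}(v))$. So the multipliers of [SS] come from simple transpositions. Our main theorem treats all permutations and has a converse.

**Theorem 1.** *We have*
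$$Q^{n-1}\mathcal G\subseteq\mathcal M\qquad\text{and}\qquad Q^{n-1}\mathcal M\subseteq\mathcal G .$$
*For every $n\ge 2$, neither exponent can be lowered.*

For $\gamma\in\mathbb Z^n$, let $J(\gamma)$ be the set of $k\in[n-1]$ with $\min(\gamma_1,\dots,\gamma_k)<\max(\gamma_{k+1},\dots,\gamma_n)$. Write $\varphi_J=\prod_{k\in J}\varphi_k$.

**Theorem 2.** *Let $\alpha\in\mathbb Z^n$.*

*(a) For all $\gamma^1,\dots,\gamma^r\in\mathbb Z^n$, the product $Q^{n-1}L_\alpha\prod_{s=1}^r\varphi_{J(\gamma^s)}L_{\gamma^s}$ is positive.*

*(b) For every $w\in S_n$, the product $Q^{n-1}X^n\,\mathfrak G_w(x_n^{-1},\dots,x_1^{-1};y_1,\dots,y_n)\,L_\alpha$ has Lascoux coefficients in $\mathbb N[y_1,\dots,y_n]$.*

Part (b) involves the whole double Grothendieck polynomial with independent $y_j$, whereas [SS] specializes its lowest degree part.

For keys the classification is exact. Let $A_\gamma$ denote the Demazure atoms.

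**Theorem 3.** *For $f\in R$, the products $f\kappa_\alpha$ are key positive for all $\alpha$ if and only if $x^{-\rho}f$ is atom positive. In particular, $x^\rho\kappa_\alpha\kappa_\gamma$ is always key positive, and $x^\rho A_\alpha A_\gamma$ is always atom positive.*

Thus one factor $x^\rho$ repairs the Reiner–Shimozono conjecture, with the stronger conclusion of key positivity.

The last theorem needs no correcting factor, and it contains both conjectures of [SS].

**Theorem 4.** *For $0\le k\le n$, both $\omega_k$ and $\varphi_k$ lie in $\mathcal M$. Their products with $L_\alpha$ are given by the cancellation-free rule (11). Consequently:*

*(a) for every %-avoiding $D$ and dominant $\mu$, both $x^\mu\mathscr G_D(x;0)$ and $x^\mu R_D$ are positive;*

*(b) $L_\gamma L_\alpha$ is positive whenever $\alpha_k\le\alpha_{k+1}$ for all $k\in J(\gamma)$.*

To our knowledge, Theorems 1–3 are new, as are the $\omega_k$ case of Theorem 4 and its consequences for general $D$ and $\gamma$. For Rothe diagrams, positivity of $\mathscr G_D(x;0)$ is the Grothendieck-to-Lascoux positivity of Shimozono and Yu [SY]. Theorem 4(b) is a $K$-theoretic analogue of Kouno's condition.

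The idea of punching cells out of a Young diagram, used in Section 7, is Lascoux's [La] and also underlies [SSY]. Theorems 1–3 do not depend on that section. We do not determine $\mathcal M$ exactly, and we do not claim that the factors in Theorem 2 are minimal.

## 2. Reversed variables

We use the following known facts.

**(F1)** If $w(i)>w(i+1)$, then $\mathfrak G_{ws_i}=\partial_i(q_{i+1}\mathfrak G_w)$. If the code of $w$ is a partition $\lambda$, then $\mathfrak G_w=x^\lambda$. Also $1+\mathfrak G_{s_k}=q_1\cdots q_k$. The $\mathfrak G_w$ with $w\in S^{(n)}$ form a basis of $\mathbb Z[x_1,\dots,x_n]$.

**(F2)** (Brion [B].) A product of Grothendieck polynomials is an $\mathbb N$-combination of Grothendieck polynomials.

**(F3)** (Shimozono–Yu [SY].) Every Grothendieck polynomial $\mathfrak G_w(x)$ is an $\mathbb N$-combination of Lascoux polynomials.

Put $u_i=1+v_i$, so that $u_1\cdots u_n=Q/X$. Let $d_i$ be the divided difference in $v_i,v_{i+1}$. It is also the divided difference in $u_i,u_{i+1}$. Define operators on rational functions by

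$$P_if=d_i(u_if),\qquad T_if=u_i\,d_if,\qquad E_if=d_i(u_{i+1}f).$$

Dividing the numerator and denominator of $\pi_{n-i}f$ by $x_{n-i}x_{n-i+1}$ gives the first identity below. The second holds because $u^\rho/u_i$ is symmetric in $u_i,u_{i+1}$. The third is the Leibniz rule.

$$P_i=\pi_{n-i},\qquad T_i=u^\rho P_iu^{-\rho},\qquad E_i=T_i-1. \tag{1}$$

All three families satisfy the braid relations, and $T_i^2=T_i$, $E_i^2=-E_i$. The $P_i$ are the ordinary Demazure operators in $u$, so the classical identity $P_{w_0}=d_{w_0}u^\rho$ gives

$$T_{w_0}=u^\rho d_{w_0}. \tag{2}$$

Write $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$. Then $x^\lambda=v^{\lambda^*}$, so the dominant monomials in $x$ and in $v$ are the same. Hence $\mathcal L$ is the $\mathbb N$-span of the $P_\sigma v^\lambda$ with $\lambda$ dominant.

For strict $\mu\in\mathbb N^n$, the permutation in $S^{(n)}$ beginning with $\mu_1+1,\dots,\mu_n+1$ has code $\mu$. Every element of $S^{(n)}$ arises uniquely by permuting the first $n$ entries of such a permutation. Adding $(1,\dots,1)$ to $\mu$ multiplies $E_\sigma v^\mu$ by $X^{-1}$. By (F1), the elements

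$$E_\sigma v^\mu\qquad(\sigma\in S_n,\ \mu\in\mathbb Z^n\text{ strict})$$

are therefore exactly the reversed Grothendieck polynomials, and they form a basis of $R$. Their $\mathbb N$-span $\mathcal G$ contains the dominant monomials and the $\varphi_k$. By (F2) it is closed under multiplication.

Since $T_\tau$ is $E_\tau$ plus an integer combination of shorter $E_\sigma$, the elements

$$T_\tau v^\nu\qquad(\tau\in S_n,\ \nu\in\mathbb Z^n\text{ strict})$$

also form a basis of $R$. Let $\mathcal H$ be their $\mathbb N$-span. Then $T_i\mathcal H\subseteq\mathcal H$.

## 3. A duality

Let $\Delta=\prod_{i<j}(v_j-v_i)$. For $f,g\in R$ define

$$\langle f,g\rangle=\operatorname{CT}\big(fg\,\Delta\,u^{-\rho}\big).$$

Here each $u_i^{-1}$ is expanded as a power series in $v_i$, and CT is the constant term.

The next lemma is a polynomial form of the known duality between structure sheaves of Schubert varieties and ideal sheaves of their boundaries; see [BL]. We prove it directly.

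**Lemma 5.** *For strict $\mu,\nu$, we have $\langle E_\sigma v^\mu,T_\tau v^\nu\rangle=\delta_{\tau,\sigma w_0}\,\delta_{\nu,\mu^*}$.*

*Proof.* In this proof $s_i$ exchanges $v_i$ and $v_{i+1}$. The series $W=u_i\Delta u^{-\rho}/(v_i-v_{i+1})$ is $s_i$-invariant, and

$$\langle T_if,g\rangle=\operatorname{CT}\big((f-s_if)\,g\,W\big).$$

This is symmetric in $f$ and $g$. So $T_i$ and $E_i$ are self-adjoint.

We first treat $\sigma=\mathrm{id}$, by induction on $n$. The case $n=1$ is clear.

*Case $\mu_1+\nu_n>0$.* We have $T_\tau v^\nu\in(v_1\cdots v_n)^{\nu_n}\mathbb Z[v]$. So only positive powers of $v_1$ occur in $v^\mu(T_\tau v^\nu)\Delta u^{-\rho}$, and the pairing is zero.

*Case $\mu_1+\nu_n<0$.* The bounds
$$\deg_{v_j}g\le\mu_1-j+1\qquad(1\le j\le n)$$
hold for $g=v^\mu$. Each $T_i$ preserves them, because $d_ig$ has degree at most $\mu_1-i$ in each of $v_i$ and $v_{i+1}$. Now $\deg_{v_n}\Delta=n-1$, and $u^{-\rho}$ does not involve $v_n$. So $(T_{\tau^{-1}}v^\mu)v^\nu\Delta u^{-\rho}$ has $v_n$-degree at most $\mu_1+\nu_n<0$. By self-adjointness the pairing is zero.

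*Case $\mu_1+\nu_n=0$.* Moving a power of $v_1\cdots v_n$ across the pairing, we may assume $\mu_1=\nu_n=0$. No negative power of $v_1$ then occurs, so we may set $v_1=0$. Factor
$$T_\tau=T_{\tau'}T_1T_2\cdots T_{k-1},\qquad \tau'\in\langle s_2,\dots,s_{n-1}\rangle,\quad 1\le k\le n.$$
Setting $v_1=0$ commutes with $T_{\tau'}$.

If $k<n$, then $v_1\cdots v_k$ divides $v^\nu$ and commutes with $T_1,\dots,T_{k-1}$. The pairing is then zero.

Let $k=n$. For a polynomial $g$ divisible by $v_i$,
$$(T_ig)|_{v_i=0}=v_{i+1}^{-1}\,s_i\big(g|_{v_{i+1}=0}\big).$$
Applying this for $i=n-1,\dots,1$ gives
$$(T_1\cdots T_{n-1}v^\nu)|_{v_1=0}=v_2^{\nu_1-1}\cdots v_n^{\nu_{n-1}-1}.$$
Also $\Delta|_{v_1=0}=v_2\cdots v_n\prod_{2\le i<j}(v_j-v_i)$. So our pairing equals the pairing, in the variables $v_2,\dots,v_n$, of $v_2^{\mu_2}\cdots v_n^{\mu_n}$ with $T_{\tau'}(v_2^{\nu_1}\cdots v_n^{\nu_{n-1}})$. By induction it is $1$ if $\tau=w_0$ and $\nu=\mu^*$, and $0$ otherwise.

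Now induct on $\ell(\sigma)$. Write $\sigma=s_i\sigma'$ with $\ell(\sigma')<\ell(\sigma)$. The pairing equals $\langle E_{\sigma'}v^\mu,E_iT_\tau v^\nu\rangle$. Note that $s_i$ is a left descent of $\sigma'w_0$ and not of $\sigma w_0$.

If $s_i\tau<\tau$, then $E_iT_\tau=0$ and $\tau\ne\sigma w_0$, as required. Otherwise $E_iT_\tau=T_{s_i\tau}-T_\tau$ and $\tau\neq\sigma'w_0$. By induction the pairing is then $\delta_{s_i\tau,\sigma'w_0}\delta_{\nu,\mu^*}$, as required. ∎

**Lemma 6.** *For $f\in R$, we have $f\in\mathcal G$ if and only if $f\mathcal H\subseteq\mathcal H$.*

*Proof.* By Lemma 5, each of $\mathcal G$ and $\mathcal H$ is exactly the set of elements of $R$ that pair nonnegatively with the other.

Suppose $f\in\mathcal G$ and $h\in\mathcal H$. For all $g\in\mathcal G$ we have $\langle g,fh\rangle=\langle fg,h\rangle\ge0$, by (F2). Hence $fh\in\mathcal H$.

Conversely, suppose $f\mathcal H\subseteq\mathcal H$. Since $1\in\mathcal G$, we have $\langle f,h\rangle=\langle1,fh\rangle\ge0$ for all $h\in\mathcal H$. Hence $f\in\mathcal G$. ∎

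## 4. Proof of Theorem 1

The main point is that $\mathcal L$ lies between two multiples of $\mathcal H$.

**Lemma 7.** $\;Q^{n-1}u^{-\rho}\mathcal H\subseteq\mathcal L\subseteq u^{-\rho}\mathcal H.$

*Proof.* By (2), $u^\rho=T_{w_0}v^\rho\in\mathcal H$. For dominant $\lambda$ we have $v^\lambda\in\mathcal G$, so Lemma 6 gives $u^\rho v^\lambda\in\mathcal H$. By (1),
$$u^\rho P_\sigma v^\lambda=T_\sigma(u^\rho v^\lambda)\in\mathcal H.$$
This is the second inclusion.

For the first, let $\nu$ be strict. Since $Q$ is symmetric, (1) gives
$$Q^{n-1}u^{-\rho}\,T_\tau v^\nu=P_\tau\big(Q^{n-1}u^{-\rho}v^\nu\big).$$
Write $v^{\nu-\rho}=x^\lambda$, where $\lambda$ is dominant. Since $v_i/u_i=1/q_{n+1-i}$,
$$Q^{n-1}u^{-\rho}v^\nu=x^\lambda\prod_{j=1}^nq_j^{\,n-j}=x^\lambda\prod_{k=1}^{n-1}\big(1+\mathfrak G_{s_k}(x)\big).$$
By (F1) and (F2), this is a power of $X$ times an $\mathbb N$-combination of Grothendieck polynomials in the original variables $x$. It lies in $\mathcal L$ by (F3), and $P_\tau$ preserves $\mathcal L$. ∎

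**The two inclusions.** If $f\in\mathcal G$, Lemmas 6 and 7 give
$$Q^{n-1}f\mathcal L\subseteq Q^{n-1}u^{-\rho}f\mathcal H\subseteq Q^{n-1}u^{-\rho}\mathcal H\subseteq\mathcal L .$$
So $Q^{n-1}f\in\mathcal M$. If $f\in\mathcal M$, Lemma 7 gives
$$Q^{n-1}f\mathcal H\subseteq u^\rho f\mathcal L\subseteq u^\rho\mathcal L\subseteq\mathcal H .$$
So $Q^{n-1}f\in\mathcal G$ by Lemma 6.

**Optimality.** Let $G_\lambda$ denote the symmetric Grothendieck polynomials in $n$ variables. Each is both a Lascoux polynomial and a Grothendieck polynomial. We use the following formulas [Le]:

$$G_{(1^k)}=\sum_{j\ge k}\binom{j-1}{k-1}e_j\quad(k\geq1),\qquad QG_\lambda=\sum_\mu G_\mu.$$

The last sum is over partitions $\mu\supseteq\lambda$ with at most $n$ rows such that no two boxes of $\mu/\lambda$ share a row or a column.

The span of the $G_\lambda$ with $\lambda_1\ge2$ is therefore stable under multiplication by $Q$. Identify the quotient of the symmetric polynomials by this span with the group $\mathbb Z[S]/(S^{n+1})$, by $G_{(1^k)}\mapsto S^k$. Multiplication by $Q$ becomes multiplication by $1+S$. Let $0\le c\le n-2$.

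Take $g=Q-X=X\mathfrak G_{s_n}(v)\in\mathcal G$. The image of $Q^cg$ is $(1+S)^{c+1}-S^n$, whose coefficient of $S^n$ is $-1$. So $Q^cg\notin\mathcal L$. As $1\in\mathcal L$, it follows that $Q^cg\notin\mathcal M$.

Take $f=G_{(1)}(x)+G_{(1,1)}(x)$, which lies in $\mathcal M$ by [OY]. We have $f=\sum_jj\,e_j(x)$, so
$$f/X=\sum_j(n-j)e_j(v)=n+(n-1)G_{(1)}(v)-G_{(1,1)}(v).$$
Use the same quotient in the variables $v$, where $Q/X=\prod_i(1+v_i)$ acts as $1+S$. The image of $Q^cf/X^{c+1}$ is $(1+S)^c(n+(n-1)S-S^2)$. Its coefficient of $S^{c+2}$ is $-1$, and $c+2\le n$. So $Q^cf\notin\mathcal G$. ∎

## 5. Proof of Theorem 2

(a) Since $\mathcal G$ is closed under products, Theorem 1 reduces the claim to showing that $\varphi_JL_\gamma\in\mathcal G$, where $J=J(\gamma)$.

The vector $\gamma$ can be sorted into a dominant $\lambda$ using only the $s_k$ with $k\in J$. Hence
$$L_\gamma=P_{i_1}\cdots P_{i_l}x^\lambda\qquad\text{with every } n-i_a\in J.$$
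We have $\varphi_k=Xu_1\cdots u_{n-k}$. So if $n-i\in J$, then $\varphi_J/u_i$ is symmetric in $u_i,u_{i+1}$, and thus $\varphi_JP_i=T_i\varphi_J$. Therefore
$$\varphi_JL_\gamma=T_{i_1}\cdots T_{i_l}(\varphi_Jx^\lambda).$$
Here $\varphi_Jx^\lambda\in\mathcal G$. Each $T_i$ preserves $\mathcal G$, because $T_iE_\sigma$ equals $E_\sigma+E_{s_i\sigma}$ if $s_i\sigma>\sigma$, and $0$ otherwise. This proves (a).

(b) The Cauchy formula of Fomin and Kirillov [FK] states that
$$\mathfrak G_w(v;y)=\sum\mathfrak G_{a^{-1}}(y)\,\mathfrak G_b(v),$$
summed over the pairs $a,b\in S_n$ with Demazure product $w$. Each $\mathfrak G_{a^{-1}}(y)$ lies in $\mathbb N[y]$. Apply Theorem 1 to each $X^n\mathfrak G_b(v)$. ∎

## 6. Proof of Theorem 3

Put $\pi_i^0f=\partial_i(x_if)$ and $\theta_i=\pi_i^0-1=x_{i+1}\partial_i$. If $\gamma=\sigma\lambda$ with $\lambda$ dominant and $\sigma$ shortest, then $\kappa_\gamma=\pi^0_\sigma x^\lambda$ and $A_\gamma=\theta_\sigma x^\lambda$. Both families are bases of $R$, and keys are sums of atoms [LS].

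**Sufficiency.** For $0\neq g\in R$, let $\operatorname{top}(g)$ be its homogeneous component of highest total degree in $v$. As operators,
$$P_i=d_iv_i+d_i,\qquad E_i=d_iv_{i+1}+d_i.$$
In each sum, the first term preserves degree and the second lowers it. Since $\partial_ix_{i+1}=x^\rho\theta_ix^{-\rho}$ as operators, we obtain
$$\operatorname{top}(P_\sigma v^\lambda)=\kappa_\gamma(v),\qquad \operatorname{top}(E_\sigma v^{\lambda+\rho})=v^\rho A_\gamma(v). \tag{3}$$
Keys have nonnegative coefficients, so they cannot cancel. Hence the top component of every nonzero element of $\mathcal L$ is key positive in $v$.

Let $\alpha=\tau\mu$ with $\mu$ dominant and $\tau$ shortest. By Theorem 1,
$$(u_1\cdots u_n)^{n-1}\,(E_\sigma v^{\lambda+\rho})\,(P_\tau v^\mu)\in\mathcal L .$$
By (3), its top component is $(v_1\cdots v_n)^{n-1}v^\rho A_\gamma(v)\kappa_\alpha(v)$. Renaming the variables, we conclude that $x^\rho A_\gamma\kappa_\alpha$ is key positive for all $\gamma$ and $\alpha$. This proves sufficiency.

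**Necessity.** The duality of Fu and Lascoux [FL, Theorem 15], in the form given in [H, §2.1], says that
$$\operatorname{CT}\Big(A_\alpha\,\kappa_{-\gamma}\prod_{i<j}(1-x_i/x_j)\Big)=\delta_{\alpha,\gamma}. \tag{4}$$
It holds for all $\alpha,\gamma\in\mathbb Z^n$, by shifting both by a multiple of $(1,\dots,1)$.

Substituting $x_{n+1-i}$ for $u_i$ in (2) gives $\theta_{w_0}=x_2x_3^2\cdots x_n^{n-1}\partial_{w_0}$. Hence $A_{-\rho}=x^{-\rho}$. Applying (4) twice,
$$[A_\gamma]\,(x^{-\rho}f)=\operatorname{CT}\Big(A_{-\rho}\,f\kappa_{-\gamma}\prod_{i<j}(1-x_i/x_j)\Big)=[\kappa_\rho]\,(f\kappa_{-\gamma}).$$
If $f$ preserves key positivity, the right side is nonnegative for every $\gamma$. This proves necessity.

For the last assertions, $\kappa_\gamma$ is atom positive, so $x^\rho\kappa_\gamma$ preserves key positivity. Also $(x^\rho A_\alpha)(x^\rho A_\gamma)$ preserves key positivity, so $x^\rho A_\alpha A_\gamma$ is atom positive. ∎

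*Example.* Let $n=3$, so that $x^{-\rho}=X^{-2}x_2x_3^2$. Since $x_2x_3^2(x_1+x_2)=A_{022}-A_{121}$, the polynomial $x_1+x_2$ does not preserve key positivity. The polynomial $x_1x_2(x_1+x_2)$ does, since its product with $x_2x_3^2$ is $A_{132}$.

## 7. Proof of Theorem 4

Let $t\in\{0,1\}$, $b_i=1+tx_i$, and $F=x_1\cdots x_kb_{k+1}\cdots b_n$. Thus $F=\omega_k$ for $t=0$, and $F=\varphi_k$ for $t=1$.

### 7.1. A Young diagram

Sort the first $k$ entries of $\alpha$, and separately the last $n-k$, into weakly decreasing order. Call the result $\alpha'$. Then $L_\alpha=\pi_\sigma L_{\alpha'}$ with $\sigma\in S_k\times S_{n-k}$, and $\pi_\sigma$ commutes with multiplication by $F$.

Call the entry $\alpha'_{k+1-i}$ *row $i$*, and the entry $\alpha'_{k+j}$ *column $j$*. The set
$$Y=\{(i,j)\in[k]\times[n-k]:\alpha'_{k+1-i}<\alpha'_{k+j}\}$$
is a Young diagram, drawn in matrix coordinates.

Read its cells from left to right, one row at a time from the top. At the cell $(i,j)$, exchange row $i$ and column $j$. At that moment they occupy positions $p=k-i+j$ and $p+1$. This process sorts $\alpha'$ into a dominant $\lambda$.

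Attach $\pi_{k-i+j}$ to the cell $(i,j)$. For $C\subseteq Y$, let $\pi_C$ be the product of the attached operators, written from left to right in reading order. Then
$$L_{\alpha'}=\pi_Yx^\lambda. \tag{5}$$

A *block* is a maximal interval of positions on which $\lambda$ is constant. Equal entries are never exchanged. So a block consists of some rows of equal length, from bottom to top, followed by some columns of equal height, from left to right.

### 7.2. Punches and wires

Let $Y'\subseteq Y$ be an initial segment of the reading order, and let $Z\subseteq Y'$. Call the cells of $Z$ *punches*. A cell is *bad* if there is a punch strictly to its left in its row and a punch strictly above it in its column. Call $Z$ *admissible in $Y'$* if each column has at most one punch and no cell of $Y'$ is bad.

Draw the wiring diagram of the word of $\pi_{Y'\setminus Z}$ on $Y'$. Wires enter from the left and from the top. At an unpunched cell they cross. At a punch, the wire from the left turns down and the wire from above turns right.

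**Lemma 8.** *Let $Z$ be admissible in $Y'$.*

*(i) If the wires ending in positions $p,p+1$ cross at a cell $z$, then $\pi_{Y'\setminus Z}=\pi_{Y'\setminus(Z\cup\{z\})}\,\pi_p$.*

*(ii) If an addable corner $(i,j)$ of $Y'$ is bad, then the two wires arriving at it have crossed.*

*Proof.* (i) Suppose two wires cross twice. At consecutive crossings they exchange the horizontal and vertical roles. So at the second crossing, the horizontal wire has turned at a punch to the left, and the vertical wire has turned at a punch above. That cell is bad, a contradiction. Hence the word is reduced.

Deleting the letter at $z$ and appending $p$ gives a word of the same length for the same permutation. This word is also reduced, so the two operators agree.

(ii) Let $(i,j')$ be the last punch in row $i$, and let $(i',j)$ be the punch in column $j$. The wire arriving from the left came down column $j'$ from the top. So it passed vertically through the unpunched cell $(i',j')$.

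The other wire reached $(i',j)$ along row $i'$. There is no punch $(i',j'')$ with $j'<j''<j$, since it would make $(i,j'')\in Y'$ bad. So this wire passed horizontally through $(i',j')$. ∎

### 7.3. Moving $F$ to the right

Label a row $x$ if it has no punch, and $q$ otherwise. Label a column $b$ if it has no punch, and $x$ otherwise. Let $F_Z$ be the product of these labels, each subscripted by the position of its row or column after the exchanges in $Y'$. Let $e(Z)$ be the number of punches minus the number of punched rows. With $0^0=1$, we claim that

$$F\pi_{Y'}=\sum_{Z\text{ admissible in }Y'}(1-t)^{e(Z)}\,\pi_{Y'\setminus Z}\,F_Z \tag{6}$$

as operators. This is clear for $Y'=\varnothing$.

For labels $a$ and $c$, the Leibniz rule gives the operator identity

$$a_pc_{p+1}\,\pi_p=\pi_p\,c_pa_{p+1}+\varepsilon(a,c)\,x_pq_{p+1},\qquad \varepsilon(a,c)=\partial_p(a_pc_{p+1}). \tag{7}$$

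The values we need are

$$\varepsilon(x,b)=1,\qquad\varepsilon(q,b)=1-t,\qquad\varepsilon(x,x)=0,\qquad\varepsilon(q,x)=-1 .$$

Multiply (6) on the right by the operator $\pi_p$ of the next cell, and apply (7) to the labels of its row and column. The first term of (7) leaves the cell unpunched and the second punches it.

* For labels $(x,b)$ or $(q,b)$, both choices are admissible and receive the weights claimed in (6).
* For labels $(x,x)$, only the unpunched choice is admissible, and the other has coefficient zero.
* For labels $(q,x)$, the new cell is bad, so neither choice is admissible. The contribution has the left factor $\pi_{Y'\setminus Z}(\pi_p-1)$. This is zero by Lemma 8 and $\pi_p^2=\pi_p$.

This proves (6) by induction. Together with (5), it gives

$$FL_{\alpha'}=\sum_{Z\text{ admissible in }Y}(1-t)^{e(Z)}\,\pi_{Y\setminus Z}(F_Zx^\lambda). \tag{8}$$

### 7.4. Cancellation within blocks

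We use the identities

$$\pi_p(b_px_{p+1})=(t-1)x_px_{p+1},\qquad \pi_p(q_px_{p+1})=0. \tag{9}$$

Call an index $j$ *movable* for $Z$ if columns $j$ and $j+1$ lie in the same block, column $j+1$ has a punch $(i,j+1)$, and column $j$ has no punch except possibly $(i,j)$.

Let $Z$ be admissible, with $j$ movable and $(i,j)\notin Z$. We check that $Z^+=Z\cup\{(i,j)\}$ is admissible. A new bad cell would lie below $(i,j)$ or to its right.

* If $(a,j)$ were bad with $a>i$, then $(a,j+1)$ would be bad for $Z$. That cell lies in $Y$ because the two columns have equal height.
* The cell $(i,j+1)$ is not bad, since it is the only punch in its column. If $(i,j'')$ were bad with $j''>j+1$, it would already be bad for $Z$.

Conversely, removing a punch always preserves admissibility.

Let columns $j,j+1$ end in positions $p,p+1$. For $Z$, the wires leaving these columns cross at $(i,j)$. Since $x^\lambda$ is $s_p$-invariant, Lemma 8(i) and (9) give
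$$\pi_{Y\setminus Z}(F_Zx^\lambda)=\pi_{Y\setminus Z^+}\pi_p(F_Zx^\lambda)=(t-1)\,\pi_{Y\setminus Z^+}(F_{Z^+}x^\lambda).$$
As $e(Z^+)=e(Z)+1$, the terms of $Z$ and $Z^+$ in (8) sum to zero.

Toggling $(i,j)$ keeps $j$ movable and does not affect larger indices. So toggling at the largest movable index is an involution. It cancels all the terms of (8) that have a movable index.

Next suppose that positions $p,p+1$ lie in one block, that $p$ is a punched row, and that $p+1$ has label $x$. We claim that the wires ending there have crossed.

If $p+1$ is a column, this is Lemma 8(ii). Otherwise $p$ and $p+1$ are rows $i+1$ and $i$, and row $i$ is unpunched. The wire leaving row $i+1$ came down the column of that row's last punch, so it crossed the straight wire of row $i$.

In both cases Lemma 8(i) and (9) show that the term of $Z$ vanishes.

Call an admissible $Z$ *good* if it has no movable index and no such pair $p,p+1$. We have shown that (8) may be restricted to good $Z$.

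### 7.5. The rule

Let $Z$ be good. Within a block, unpunched rows precede punched rows, and punched columns precede unpunched columns. Moreover, a block does not contain both a punched row and a punched column. Since $b=1$ for $t=0$ and $b=q$ for $t=1$, the labels of every block read

$$x\cdots x\;\;q\cdots q\;\;1\cdots1, \tag{10}$$

where any run may be empty.

Let $\eta(Z)$ be $\lambda$ with $1$ added at every position labelled $x$. Let $I(Z)$ be the set of nonempty runs $[l,m]$ of the label $q$ in (10), at most one for each block.

From $\pi_p(1)=1$ and $\pi_p(q_p)=q_pq_{p+1}$ we get
$$q_l\cdots q_m=1+\pi_{m-1}\cdots\pi_l(x_l).$$
The other factors of $F_Zx^\lambda$ are symmetric in $x_l,\dots,x_m$. Therefore

$$FL_\alpha=\sum_{Z\text{ good}}(1-t)^{e(Z)}\sum_{I\subseteq I(Z)}\pi_\sigma\,\pi_{Y\setminus Z}\Big(\prod_{[l,m]\in I}\pi_{m-1}\cdots\pi_l\Big)\Big(x^{\eta(Z)}\prod_{[l,m]\in I}x_l\Big). \tag{11}$$

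By (10), the exponent of the last monomial is obtained from $\lambda$ by adding $1$ to an initial segment of each block. It is therefore dominant. So each term of the inner sum is a single Lascoux polynomial, and each weight $(1-t)^{e(Z)}$ is $0$ or $1$. This proves $F\in\mathcal M$.

For example, with $n=3$ and $k=1$ the rule gives
$$x_1L_{011}=L_{111}+L_{201}+L_{211},$$
$$\varphi_1L_{011}=L_{111}+L_{112}+L_{201}+L_{202}+L_{211}+L_{212}.$$

### 7.6. The consequences

(a) By its definition in [SS], $\mathscr G_D(x;0)$ is obtained from $1$ by applying operators $\pi_i$ and multiplying by various $\omega_k$. Likewise $R_D$ is obtained from $1$ by applying operators $\pi_i$ and multiplying by various $\varphi_k$ [SS, §4]. Finally, $x^\mu$ is a power of $X$ times a product of $\omega_k$'s. All these operations preserve $\mathcal L$.

(b) Write $L_\gamma=\pi_\tau x^\mu$ with $\mu$ dominant and $\tau\in\langle s_k:k\in J(\gamma)\rangle$. By hypothesis $L_\alpha$ is invariant under these $s_k$. Hence $L_\gamma L_\alpha=\pi_\tau(x^\mu L_\alpha)\in\mathcal L$. ∎
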